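\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\J}{\mathcal{J}}
\newcommand{\Mj}{\mathcal{M}}
\newcommand{\Oct}{\mathbb{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Her}{\mathrm{H}_3}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ga}{\mathfrak{a}}
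\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gd}{\mathfrak{d}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\Vnd}{V^{\mathrm{nd}}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title[Integral orbits of pairs of exceptional Jordan algebras]
{Integral orbits of the space of pairs of exceptional Jordan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative ring and $\J$ an Albert algebra over $R$.
We show that the nondegenerate orbits of $GE_6(R)\times\GL(2)_R$ on
$\J\oplus\J$ are in bijection with triples consisting of an isotope of
$\J$ over the total ring of fractions, a cubic order in it, and a lattice
containing the inverse different of that order. For fields of
characteristic not $2,3$ this is a theorem of Kato and Yukie.
If $R$ is a Dedekind domain and $\J$ is split, we show that the orbits
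belonging to a Gorenstein cubic order $S$ correspond to the overorders of
$S$, and that a cubic order has only one orbit if and only if it is
maximal. We also show that, unlike rational orbits, integral orbits need
not come from pairs of alternating matrices.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $R$ be a commutative ring and $K$ its total ring of fractions. For an
$R$-module $M$ we put $M_K=M\otimes K$. By a {\it cubic algebra} we mean a
commutative ring $S\supset R$ such that $S/R$ is a free $R$-module of rank
$2$. It is {\it nondegenerate} if its discriminant is not a zero divisor.
In that case $S_K$ is \'etale over $K$, and
$S^{\vee}=\{s\in S_K\mid \Tr(sS)\subset R\}$ is the {\it inverse
different}. A binary cubic form $f$ over $R$ determines a cubic algebra
with a basis $1,\omega,\theta$ and with the same discriminant $\Delta(f)$
as $f$ (see (\ref{eq:table})).

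Let $\J$ be an Albert algebra (an exceptional Jordan algebra) over $R$ in
the sense of \cite{GPR}. It has a cubic norm $N$, a quadratic adjoint
$y\mapsto y^{\#}$ and a unimodular trace form $\langle\ ,\ \rangle$. We put
$y\times z=(y+z)^{\#}-y^{\#}-z^{\#}$, which is twice the cross product of
\cite{KY}. If $N(m)$ is a unit, the {\it isotope} $\J_m$ is the Albert
algebra with underlying module $\J$, unit $m$ and norm $N(m)^{-1}N$.

Let $GE_6$ be the group of linear automorphisms $g$ of $\J$ such that
$N\circ g=c(g)N$ for a unit $c(g)$, and let $E_6$ be the kernel of $c$. Put
\[
G=GE_6\times\GL(2),\qquad V=\J\oplus\J .
\]
We regard $x=(x_1,x_2)\in V$ as the linear form $x_1v_1+x_2v_2$, on which
$\GL(2)$ acts by change of variables. Let $F_x(v)=N(x_1v_1+x_2v_2)$ and let
$S_x$ be the cubic algebra of $F_x$. We write $\Vnd_R$ for the set of
$x\in V_R$ such that $\Delta(F_x)$ is not a zero divisor.

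Suppose for the moment that $R$ is a field of characteristic not $2,3$ and
that $\J$ consists of the Hermitian $3\times3$ matrices over an octonion
algebra. Kato and Yukie \cite[Theorem 1.4]{KY} proved that
$G_R\backslash\Vnd_R$ is in bijection with the isomorphism classes of pairs
consisting of an isotope of $\J$ and a cubic \'etale subalgebra of it. If
$\J$ is split, they showed that the orbit of $x$ is determined by $S_x$
\cite[Theorem 1.5]{KY}. They left open the interpretation of the orbits over
rings, which is the subject of this paper.

\begin{mydef}
\label{def:triple}
A {\it balanced triple} $(\Mj,S,\Lambda)$ consists of an isotope $\Mj$ of
$\J_K$, a nondegenerate cubic $R$-algebra $S$ such that $S_K$ is a cubic
\'etale subalgebra of $\Mj$, and an $R$-submodule $\Lambda\subset\Mj$ with the
following properties.
\begin{enumerate}
\item $\Lambda\supset S^{\vee}$.
\item $\Lambda=\psi(\J)$ for a $K$-linear bijection $\psi:\J_K\to\Mj$ such
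that $N_{\Mj}\circ\psi=\delta^{-1}N$, where $\delta$ is some generator of the
discriminant ideal of $S$.
\end{enumerate}
An isomorphism of balanced triples is an isomorphism $\Mj\to\Mj'$ which maps
$\Lambda$ onto $\Lambda'$ and induces a ring isomorphism $S\to S'$.
\end{mydef}

In Sections \ref{sec:orbits} and \ref{sec:equivariant} we prove the
following theorem, for every $R$ and every $\J$.

\begin{thm}
\label{thm:main}
There is a natural bijection between $G_R\backslash\Vnd_R$ and the set of
isomorphism classes of balanced triples, under which $S\cong S_x$. The orbits
of unit discriminant correspond to the isomorphism classes of pairs
$(\Mj,S)$, where $\Mj$ is an isotope of $\J$ over $R$ and $S$ is a cubic
\'etale subalgebra of $\Mj$.
\end{thm}

The bijection is constructed from the element
\begin{equation}
\label{eq:Xx}
X_x=x_1^{\#}\times x_2^{\#}-\theta x_1+\omega x_2\in\J\otimes S_x .
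\end{equation}
Let $\ga_x=\{\langle X_x,y\rangle\mid y\in\J\}\subset S_x$ be the $R$-module
spanned by the coordinates of $X_x$.

Now let $R$ be a Dedekind domain, possibly a field. For lattices $I,I'$ in a
cubic \'etale $K$-algebra $L$, let $[I:I']$ be the module index, which is a
fractional ideal of $R$. Let $T(I)=\{s\in L\mid sI\subset I\}$ be the
multiplier ring. We call
\[
\gd_x=[T(\ga_x):S_x]\,[S_x:\ga_x]^{-1}
\]
the {\it defect} of $x$, and we say that $x$ is {\it tight} if $\gd_x=R$. In
Section \ref{sec:split} we prove the following theorem and its corollary.

\begin{thm}
\label{thm:split}
Suppose that $R$ is a Dedekind domain and that $\J$ is split.
\begin{enumerate}
\item For $x\in\Vnd_R$, the module $\ga_x$ is an ideal of $S_x$, and $\gd_x$
is an integral ideal which divides all coefficients of $F_x$.
\item The map $x\mapsto(S_x,\ga_x)$ induces a bijection from the set of tight
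orbits onto the set of isomorphism classes of pairs $(S,\ga)$, where $S$ is a
nondegenerate cubic algebra and $\ga$ is an ideal of rank $3$ with
$[T(\ga):S]=[S:\ga]$.
\end{enumerate}
\end{thm}

\begin{cor}
\label{cor:split}
Under the same assumptions, fix a nondegenerate cubic algebra $S$ and
consider the orbits with $S_x\cong S$.
\begin{enumerate}
\item Exactly one of them satisfies $\ga_x=S_x$.
\item All of them are tight if and only if $S$ is Gorenstein. In this case
$x\mapsto T(\ga_x)$ is a bijection from these orbits onto the set of orders
$T$ with $S\subset T\subset S_K$, modulo $\Aut(S)$.
\item There is only one such orbit if and only if $S$ is a maximal order.
\end{enumerate}
\end{cor}

The algebra $S_x$ is Gorenstein if and only if $F_x$ is primitive. So over
$\Z$, the nondegenerate orbits with primitive cubic form are classified by
inclusions $S\subset T$ of cubic orders with $S$ Gorenstein. No class group
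appears. For example, the number of orbits belonging to
$\Z\times\Z[n\sqrt{-1}]$ is the number of positive divisors of $n$.

For the orbits which are not tight we obtain the parametrization of Theorem
\ref{thm:main} and a local-global principle (Proposition \ref{prop:global}),
but no list in terms of ideals. One might hope to obtain such a list by
moving every point into a classical space, as is done over fields in
\cite[Section 6]{KY}. Put $D=\M(2)_R$. The split Albert algebra contains
$\Her(D)$, which is the space of alternating $6\times6$ matrices, and
$\Her(D)$ contains the symmetric and the full $3\times3$ matrices. Our last
theorem shows that this reduction is impossible in general.

\begin{thm}
\label{thm:nonclassical}
Suppose that $R$ is a Dedekind domain of characteristic $0$ which is not a
field, and that $\J$ is split. For every cubic \'etale $K$-algebra $L$ there
exists $x\in\Vnd_R$ with $(S_x)_K\cong L$ whose $G_R$-orbit does not meet
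$\Her(D)\oplus\Her(D)$.
\end{thm}

Integral orbits are known for the spaces $\Her(C)\oplus\Her(C)$ with $C$
associative:

(a) $C=\Z$, $\Z\times\Z$ or $\M(2)_{\Z}$, by Bhargava \cite{Bhargava};

(b) $C$ an order in a quadratic \'etale algebra or a quaternion algebra, in
characteristic $0$, by Pollack \cite{Pollack}.

\noindent
These parametrizations use modules over $S\otimes C$, which are not available
for octonions. The element (\ref{eq:Xx}) and the relation $X_x^{\#}=0$ are
Pollack's lifting law. Theorem \ref{thm:main} combines this law with the
isotopes of \cite{KY}, and the word ``balanced'' is taken from
\cite{Bhargava}. The main new step is the local normal form in Proposition
\ref{prop:local}.

Embeddings of cubic algebras in Albert algebras were studied over arbitrary
fields by Garibaldi and Petersson \cite{GP}. Gross and Gan \cite{GG} counted
the embeddings of maximal totally real cubic orders in definite Albert
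algebras over $\Z$. Particular orders, including non-maximal ones, are treated
in \cite{EG,Hohn}. Over rings of integers, the overorders which occur in
Corollary \ref{cor:split}(2) have been enumerated by Cho, Hong and Lee
\cite{CHL}, who apply this to Bhargava's $2\times3\times3$ boxes.

Section \ref{sec:preliminaries} collects formulas for cubic algebras and
Albert algebras. In Section \ref{sec:stabilizer} we prove two properties of
the generic stabilizer. In Section \ref{sec:orbits} we describe balanced
triples by elements of $\J\otimes S$, and in Section \ref{sec:equivariant} we
relate these elements to orbits. The split case is treated in Section
\ref{sec:split}.

\section{Preliminaries}
\label{sec:preliminaries}

We use the following standard facts about Albert algebras (see \cite{GPR}
and \cite[Section 2]{Alsaody}). The form $\langle y\times z,w\rangle$ is the
symmetric trilinear polarization of $N$, and the identities
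\begin{equation}
\label{eq:cns}
\begin{gathered}
N(y+z)=N(y)+\langle y^{\#},z\rangle+\langle y,z^{\#}\rangle+N(z),\qquad
y^{\#\#}=N(y)y,\\
N(y^{\#})=N(y)^2,\qquad 1^{\#}=1,\qquad 1\times y=\langle1,y\rangle1-y
\end{gathered}
\end{equation}
hold in all scalar extensions. Thus $y^{\#}=0$ means that the differential of
$N$ vanishes at $y$. This condition is preserved by similarities of the norm
and by passage to isotopes. A linear bijection of Albert algebras is an
isomorphism if and only if it preserves the unit and the norm. Every Albert
algebra becomes split after a faithfully flat base change.

A cubic \'etale algebra also has a norm $N$ and an adjoint, which on $R^3$ is
$s^{\#}=(s_2s_3,s_3s_1,s_1s_2)$. It is a {\it subalgebra} of an Albert algebra
if it is embedded by a linear map preserving the unit, the norm and the
adjoint. Throughout, $(i,j,k)$ in a formula denotes a permutation of
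$(1,2,3)$.

We next recall the Delone--Faddeev correspondence (see \cite{GGS,Wood}). The
cubic algebra of $f=a_0v_1^3+a_1v_1^2v_2+a_2v_1v_2^2+a_3v_2^3$ is defined by
\begin{equation}
\label{eq:table}
\omega\theta=-a_0a_3,\quad
\omega^2=-a_0a_2-a_1\omega+a_0\theta,\quad
\theta^2=-a_1a_3-a_3\omega+a_2\theta .
\end{equation}
For any cubic algebra $S$, each basis of $S/R$ lifts uniquely to elements
$\omega,\theta$ which satisfy (\ref{eq:table}) for a unique $f$. If $u$ is a
unit, then $u\omega,u\theta$ belong to $uf$. Over a Dedekind domain, $S$ is
Gorenstein if and only if the coefficients of $f$ generate $R$.

Suppose that $S$ is nondegenerate. Let $e_0,e_1,e_2$ be the basis of
$S^{\vee}$ dual to $1,-\theta,\omega$. Then $e_1,e_2$ is a basis of the module
of trace zero elements of $S^{\vee}$, and every basis of this module arises in
this way.

\begin{lem}
\label{lem:dual}
With $\Delta=\Delta(f)$, the following relations hold in $S_K$:
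\begin{gather*}
\Delta N(v_1e_1+v_2e_2)=f(v),\qquad \Delta\, e_1^{\#}\times e_2^{\#}=e_0,\\
\omega=-\Delta e_1^{\#}e_2,\qquad\theta=\Delta e_1e_2^{\#}.
\end{gather*}
\end{lem}

\begin{proof}
These are identities over $\Z[a_0,\dots,a_3,\Delta^{-1}]$. So we may assume
that $R=\C$ and $f=\prod_i(\alpha_iv_1+\beta_iv_2)$. Then $S=\C^3$, with
$\omega_i=-\beta_i\alpha_j\alpha_k$ and $\theta_i=\alpha_i\beta_j\beta_k$. Put
$\gamma=\alpha^{\#}\times\beta^{\#}$, so that
$\gamma_i=\alpha_i\beta_i(\alpha_j\beta_k+\alpha_k\beta_j)$, and put
$m_i=-(\alpha_i\beta_j-\alpha_j\beta_i)(\alpha_i\beta_k-\alpha_k\beta_i)$.
Expanding, we find
\begin{equation}
\label{eq:diagonal}
\gamma_l-\theta_i\alpha_l+\omega_i\beta_l=
\begin{cases}m_i&l=i\\0&l\neq i\end{cases},
\qquad m_1m_2m_3=\Delta .
\end{equation}
Hence $e_0=\gamma/m$, $e_1=\alpha/m$ and $e_2=\beta/m$, and the four relations
follow by substitution.
\end{proof}

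For the rest of this section $\J$ is split. The split octonion algebra is
$\Oct=D\oplus D\ell$, with multiplication
\[
(a+b\ell)(a'+b'\ell)=(aa'+\ol{b'}b)+(b'a+b\ol{a'})\ell
\]
and norm $\|a+b\ell\|=\det a-\det b$. It is spanned by elements of norm $0$,
and the form $\tr(uu')$ is unimodular. The algebra $\J=\Her(\Oct)$ consists of
the Hermitian matrices $X=(X_{ij})$ with diagonal entries in $R$. Let
$E_1,E_2,E_3$ be the diagonal idempotents. For cyclic permutations $(i,j,k)$,
\begin{gather*}
N(X)=X_{11}X_{22}X_{33}+\tr(X_{23}X_{31}X_{12})-\textstyle\sum X_{ii}\|X_{jk}\|,\\
(X^{\#})_{ii}=X_{jj}X_{kk}-\|X_{jk}\|,\qquad
(X^{\#})_{jk}=X_{ji}X_{ik}-X_{ii}X_{jk}.
\end{gather*}
So if $X^{\#}=0$ and $X_{11}$ is invertible, then $X$ is $X_{11}$ times an
element
\[
Z(y,z)=\begin{pmatrix}1&\ol y&\ol z\\ y&\|y\|&y\ol z\\ z&z\ol y&\|z\|\end{pmatrix}.
\]

For $i\neq j$ and $u\in\Oct$, let $n_{ij}(u)$ be the map
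$X\mapsto AX\,{}^t\ol A$, where $A$ is the elementary matrix with $(i,j)$-entry
$u$. It belongs to $E_6(R)$: this is an identity with integer coefficients,
and it is proved in characteristic $0$ in \cite[Section 6]{KY}. These maps act
on the elements $Z(y,z)$ by
\begin{equation}
\label{eq:action}
\begin{aligned}
n_{21}(u)&:(y,z)\mapsto(y+u,z),& n_{31}(u)&:(y,z)\mapsto(y,z+u),\\
n_{23}(u)&:(y,z)\mapsto(y+uz,z),& n_{32}(u)&:(y,z)\mapsto(y,z+uy).
\end{aligned}
\end{equation}

Let $L$ be a commutative $R$-algebra. For $X\in\J\otimes L$, let
$\ga(X)\subset L$ be the $R$-span of the coordinates of $X$. It does not change
under $GE_6(R)$. The $(1,1)$-entry of $n_{12}(u)n_{13}(u')X$ is
\begin{equation}
\label{eq:lambda}
\begin{split}
\lambda(u,u')={}&X_{11}+\tr(uX_{21})+\tr(u'X_{31})\\
&+\|u\|X_{22}+\|u'\|X_{33}+\tr(uX_{23}\ol{u'}).
\end{split}
\end{equation}
Letting $u,u'$ run through $0$, $1$ and the elements of norm $0$, we see that
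{\it the values $\lambda(u,u')$ span $\ga(X)$}.

Finally we consider $\Her(D)$. Multiplication on the right by the block
diagonal matrix with three blocks
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ identifies
$\Her(D)$ with the alternating $6\times6$ matrices. The norm becomes the
Pfaffian, and the entries of the adjoint are the $4\times4$ Pfaffians. Write
$X\in\J$ as $(Y,b)$, where $Y\in\Her(D)$, $b=(b_1,b_2,b_3)\in D^3$ and
$X_{jk}=Y_{jk}+b_i\ell$ for cyclic $(i,j,k)$. Since
$(b_j\ell)(b_k\ell)=\ol{b_k}b_j$, we have $N(X)=N(Y)+bY\,{}^t\ol b$. So if
$g\in\GL(3)_D=\GL(6)_R$ and $\gamma\in\GL(2)_R$ have the same determinant, then
\begin{equation}
\label{eq:GL6}
(Y,b)\mapsto(gY\,{}^t\ol g,\ \gamma bg^{-1})
\end{equation}
is an element of $GE_6(R)$ with multiplier $\det g$. In particular
$c:GE_6(R)\to R^{\times}$ is surjective.

Let $R$ be a Dedekind domain and let $I,I'$ be lattices in a cubic \'etale
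$K$-algebra $L$. Let $d(I,I')$ be the fractional ideal generated by all
$\det(\Tr(\alpha_i\beta_j))$ with $\alpha_i\in I$ and $\beta_j\in I'$. For any
order $S\subset L$,
\begin{equation}
\label{eq:d}
d(I,I')=\disc(S)\,[S:I]\,[S:I'].
\end{equation}
Suppose that $I\oplus I'\subset L^2$ is free over $R$. Let $w$ be a $6\times2$
matrix whose rows form a basis of it. We regard $w$ as a column with three
entries in $D\otimes L$, and put $X(I,I')=w\,{}^t\ol w\in\Her(D)\otimes L$. We
extend $\Tr=\Tr_{L/K}$ to a map $\J\otimes L\to\J_K$.

\begin{lem}
\label{lem:XII}
The $GE_6(R)$-orbit of $X=X(I,I')$ does not depend on the basis. Moreover
$X^{\#}=0$, $\ga(X)=II'$ and $N(\Tr X)R=d(I,I')$.
\end{lem}

\begin{proof}
The first assertion follows from (\ref{eq:GL6}). As an alternating matrix, $X$
is the matrix of $2\times2$ minors of $w$, so $X^{\#}=0$. For the rest we may
localize and use the union of a basis $\alpha_i$ of $I$ and a basis $\beta_j$
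of $I'$. Then
$X=\left(\begin{smallmatrix}0&A\\-{}^tA&0\end{smallmatrix}\right)$ with
$A=(\alpha_i\beta_j)$, and the Pfaffian of $\Tr X$ is $\pm\det(\Tr A)$.
\end{proof}

\section{Stabilizer}
\label{sec:stabilizer}

In this section $K$ is a field and $\J$ is split. Let $L$ be a cubic \'etale
$K$-algebra with basis $1,\mu,\kappa$. Let $H\subset E_6$ be the stabilizer of
$Z(\mu,\kappa)\in\J\otimes L$.

\begin{prop}
\label{prop:stabilizer}
$H$ is a quasi-split simply connected group of type $\mathrm D_4$. Every finite
subset of $H(K)$ is contained in $\Phi(K^n)$ for some $n$ and some $K$-morphism
$\Phi:\Aff^n\to H$ with $\Phi(0)=1$.
\end{prop}

\begin{proof}
Over a separable closure, $Z(\mu,\kappa)$ has three components
$p_i\,{}^tp_i$, where $p_1,p_2,p_3$ are linearly independent scalar column
vectors. A similarity $X\mapsto gX\,{}^tg$ with $g\in\GL(3)$ moves them to
$E_1,E_2,E_3$. In every characteristic, the stabilizer of $E_1,E_2,E_3$ in
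$E_6$ is the group $\Spin(8)$ of related triples of rotations of $\Oct$
\cite[Sections 2, 3]{Alsaody}. So $H$ is a form of $\Spin(8)$.

The split group $G_2=\Aut(\Oct)$ is contained in $H$ and commutes with the above
similarity. A split maximal torus of $G_2$ has the weights
$\pm\varepsilon_1,\pm\varepsilon_2,\pm\varepsilon_3,0,0$ on $\Oct$, where
$\varepsilon_1+\varepsilon_2+\varepsilon_3=0$. The roots of $\Spin(8)$ therefore
restrict to the characters $\pm\varepsilon_i\pm\varepsilon_j$ and
$\pm\varepsilon_i$, none of which is trivial. Hence a generic cocharacter of
this torus defines two opposite Borel subgroups of $H$ over $K$. Their
unipotent radicals $U^{\pm}$ are affine spaces over $K$.

For a quasi-split simply connected group, $U^+(K)$ and $U^-(K)$ generate the
group of $K$-points (Steinberg; see \cite{Steinberg,Tits}). So we may take for
$\Phi$ the product map on $(U^+\times U^-)^r$ with $r$ large.
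\end{proof}

\begin{prop}
\label{prop:borel}
Suppose that $K$ is algebraically closed of characteristic $0$. Then the Lie
algebra $\Lg$ of $E_6$ has a Borel subalgebra whose intersection with the Lie
algebra $\Lh$ of $H$ is zero.
\end{prop}

\begin{proof}
We may assume that $H$ is the stabilizer of $E_1,E_2,E_3$. We have
$\Lg=\mathfrak u^-\oplus\mathfrak l\oplus\mathfrak u^+$. Here $\mathfrak l$ is a
Levi subalgebra with derived algebra $\Lh$, and $\mathfrak u^-$ (resp.\
$\mathfrak u^+$) is the Lie algebra of the group generated by the $n_{ij}(u)$
with $i>j$ (resp.\ $i<j$).

Let $\epsilon\neq0,1$ be an idempotent of $\Oct$, and put
$n=n_{21}(1)n_{31}(1)n_{32}(\epsilon)$. The group $H$ normalizes each
$n_{ij}(\Oct)$. So an element of $H$ which commutes with $n$ commutes with the
three factors, and hence fixes $n_{21}(1)E_1$, $n_{31}(1)E_1$ and
$n_{32}(\epsilon)E_2$. A related triple in which two of the rotations fix $1$
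comes from an automorphism of $\Oct$. Thus the centralizer of $n$ in $H$ lies in
the stabilizer $\SL(3)$ of $\epsilon$ in $G_2$.

As a representation of $\SL(3)$, we have $\Oct=K^2\oplus W\oplus W^*$, where
$W$ is the standard representation. Let $p_i$ and $p_i^*$ be dual bases of $W$
and $W^*$. Choose an orthogonal basis $c_1,c_2$ of $K^2$ such that the vectors
$c_i+p_i+p_i^*$ $(i=1,2)$ have norm $0$. They span a totally isotropic plane
$\Pi$, which we place in the $(1,2)$-entry of $\J$. Let $\mathfrak q$ be the
stabilizer of $\Pi$ in $\mathfrak l$. Then
$\Ad(n)(\mathfrak q\oplus\mathfrak u^+)$ is a parabolic subalgebra of $\Lg$.

Suppose that $t\in\Lh$ belongs to this subalgebra. Since
$\Ad(n)^{-1}t\in t+\mathfrak u^-$, we have $\Ad(n)^{-1}t=t\in\mathfrak q$. So
$t\in\mathfrak{sl}(3)$ and $t\Pi\subset\Pi\cap(W\oplus W^*)=0$. Then $t$ kills
$p_1,p_2,p_1^*,p_2^*$. Since its trace is zero, $t=0$.
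\end{proof}

\section{Integral orbits}
\label{sec:orbits}

In this section and the next, $R$ and $\J$ are arbitrary.

\begin{lem}
\label{lem:embedding}
Let $L$ be a cubic \'etale $K$-algebra and $X\in\J\otimes L$. Put $m=\Tr X$ and
$\iota(s)=\Tr(sX)$ for $s\in L$. Suppose that $X^{\#}=0$ and that $N(m)$ is a
unit of $K$. Then
\[
N(\iota(s))=N(m)N(s),\qquad
\iota(s)^{\#}\times\iota(t)^{\#}=N(m)\,\iota(s^{\#}\times t^{\#}),
\]
and $\iota$ embeds $L$ as a subalgebra of $(\J_K)_m$. Every embedding of $L$ as
a subalgebra of an isotope of $\J_K$ comes from a unique such $X$.
\end{lem}

\begin{proof}
After a faithfully flat base change we may assume that $L=K^3$. Then
$X=(X_1,X_2,X_3)$ with $X_i^{\#}=0$, and $\iota(s)=\sum s_iX_i$. Put
$Y_i=X_j\times X_k$ and $n=\langle X_i,Y_i\rangle$. By (\ref{eq:cns}),
\[
N(\iota(s))=ns_1s_2s_3+\textstyle\sum N(X_i)s_i^3,\qquad
N(X_i)^2=0,\qquad N(X_i)X_i=0 .
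\]
The first two relations show that $n$ is a unit. Pairing the third with $Y_i$
gives $N(X_i)=0$. So $n=N(m)$, and the first formula follows. Since
$\langle\iota(s),Y_i\rangle=ns_i$, the map $\iota$ is injective.

We have $\iota(s)^{\#}=\sum s_js_kY_i$. Comparing coefficients in
$\iota(s)^{\#\#}=ns_1s_2s_3\iota(s)$ gives $Y_i^{\#}=0$ and
$Y_j\times Y_k=nX_i$. This proves the second formula.

We now compute in $(\J_K)_m$, where $X_1+X_2+X_3=1$ and each $X_i$ has trace
$1$. The identities $1\times X_i=1-X_i$ and $1^{\#}=1$ read
$Y_j+Y_k=X_j+X_k$ and $\sum Y_i=\sum X_i$. So $Y_i=X_i$, which means that
$\iota$ preserves adjoints.

Conversely, every $K$-linear map $L\to\J_K$ is $s\mapsto\Tr(sX)$ for a unique
$X$. If it is an embedding into an isotope, then $X_i^{\#}=0$, because the
primitive idempotents of $K^3$ have adjoint $0$.
\end{proof}

\begin{mydef}
A {\it balanced pair} $(S,X)$ consists of a nondegenerate cubic algebra $S$ and
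an element $X\in\J\otimes S$ such that $X^{\#}=0$ and $N(\Tr X)$ generates the
discriminant ideal of $S$. Two balanced pairs are {\it equivalent} if they are
related by an element of $GE_6(R)$ and an isomorphism of cubic algebras.
\end{mydef}

\begin{prop}
\label{prop:triples}
Equivalence classes of balanced pairs are in bijection with isomorphism classes
of balanced triples. Those for which $S$ is \'etale over $R$ are in bijection
with isomorphism classes of pairs $(\Mj,S)$ as in Theorem \ref{thm:main}.
\end{prop}

\begin{proof}
In the notation of Lemma \ref{lem:embedding} with $L=S_K$, the condition
$X\in\J\otimes S$ is equivalent to $\iota(S^{\vee})\subset\J$. So a balanced
pair gives the balanced triple $((\J_K)_m,\iota(S),\J)$, with $\psi$ the
identity and $\delta=N(m)$. An element $g\in GE_6(R)$ is an isomorphism
$(\J_K)_m\to(\J_K)_{gm}$. Hence equivalent pairs give isomorphic triples.

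Conversely, let $(\Mj,S,\Lambda)$ be a balanced triple. Choose $\psi$ as in
Definition \ref{def:triple} and put $m=\psi^{-1}(1)$. Then $N(m)=\delta$, and
$\psi:(\J_K)_m\to\Mj$ preserves the unit and the norm, so it is an isomorphism.
By Lemma \ref{lem:embedding}, the restriction of $\psi^{-1}$ to $S_K$ comes from
a unique $X$, and $(S,X)$ is balanced. Two choices of $\psi$ differ by an
element of $GE_6(R)$. The two constructions are inverse to each other.

If $S$ is \'etale over $R$, then $N(m)\in R^{\times}$. The same argument applies
with $R$ in place of $K$, and then $\Lambda=\Mj$.
\end{proof}

\section{Equivariant map}
\label{sec:equivariant}

We now show that the element $X_x$ of (\ref{eq:Xx}) identifies orbits with
balanced pairs. In characteristic $0$ the next proposition is the lifting law
of \cite{Pollack}. The trace of $X_x$ is the covariant $m(x)$ of
\cite[Section 5]{KY}.

\begin{prop}
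\label{prop:lifting}
For all $x\in V_R$, we have $X_x^{\#}=0$ and $N(\Tr X_x)=\Delta(F_x)$.
\end{prop}

\begin{proof}
After a faithfully flat base change $\J$ is split. The assertions are then
polynomial identities with integer coefficients, so it suffices to check them
on $\Vnd_{\C}$. This set is a single $G_{\C}$-orbit containing a pair of diagonal
matrices, and the map $x\mapsto x_1^{\#}\times x_2^{\#}$ is $E_6$-equivariant
\cite[Sections 1, 5]{KY}. So we may assume that
$x_1=\diag(\alpha_1,\alpha_2,\alpha_3)$ and $x_2=\diag(\beta_1,\beta_2,\beta_3)$.
By (\ref{eq:diagonal}), the three components of $X_x$ are $m_iE_i$, and
$m_1m_2m_3=\Delta(F_x)$.
\end{proof}

\begin{thm}
\label{thm:pairs}
The map $x\mapsto(S_x,X_x)$ induces a bijection from $G_R\backslash\Vnd_R$ onto
the set of equivalence classes of balanced pairs.
\end{thm}

\begin{proof}
Let $(S,X)$ be a balanced pair. Choose $\omega,\theta\in S$ satisfying
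(\ref{eq:table}) for a form $f$, and write $X=x_0-\theta x_1+\omega x_2$. Then
$x_r=\iota(e_r)$ for $r=0,1,2$. Put $x=(x_1,x_2)$. As $\omega,\theta$ vary, the
pair $e_1,e_2$ runs through all bases of a fixed free module of rank $2$. So as
$(S,X)$ runs through an equivalence class and $\omega,\theta$ through all
choices, $x$ runs through exactly one $G_R$-orbit.

We have $N(\Tr X)=u\Delta(f)$ with $u\in R^{\times}$. Lemmas \ref{lem:dual} and
\ref{lem:embedding} give
\[
F_x=uf,\qquad x_1^{\#}\times x_2^{\#}=ux_0 .
\]
So $x\in\Vnd_R$, and the isomorphism $S_x\to S$ which sends the standard basis to
$1,u\omega,u\theta$ carries $X_x$ to $uX$. Hence $(S_x,X_x)$ is equivalent to
$(S,X)$.

Finally, let $x\in\Vnd_R$ be arbitrary. By Proposition \ref{prop:lifting} the
pair $(S_x,X_x)$ is balanced, and the above construction applied to its
standard basis returns $x$.
\end{proof}

Theorem \ref{thm:main} follows from Theorem \ref{thm:pairs} and Proposition
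\ref{prop:triples}.

\section{The split case}
\label{sec:split}

In this section $\J$ is split and $R$ is a Dedekind domain. We first work over
a discrete valuation ring. In that case we write $\pi$ for a uniformizer and
$k$ for the residue field, which is arbitrary.

\begin{lem}
\label{lem:quaternion}
If $R$ is a discrete valuation ring, then every $z\in\Oct$ can be moved into $D$
by an automorphism of $\Oct$.
\end{lem}

\begin{proof}
We may assume that $z\notin R$. After subtracting a scalar and dividing by a
power of $\pi$, we may assume that $z$ is not a scalar modulo $\pi$. The elements
$n$ with $\tr(n)=\|n\|=0$ span the module of trace zero elements, and the
orthogonal complement of this module in $\Oct/\pi\Oct$ is $k$. So there is such
an $n$ with $\tr(nz)=1$. Then
\[
n^2=0,\qquad z^2=\tr(z)z-\|z\|,\qquad nz+zn=\tr(z)n+1 .
\]
The associative algebra defined by these relations is spanned by $1,n,z,zn$. It
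is isomorphic to $D$, because
$n=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and
$z=\left(\begin{smallmatrix}0&-\|z\|\\1&\tr(z)\end{smallmatrix}\right)$ satisfy the
relations and generate $D$. By Artin's theorem we obtain a unital homomorphism
$D\to\Oct$, which is injective modulo $\pi$. Its image $D'$ is a split quaternion
subalgebra containing $z$.

The orthogonal complement of $D'$ is unimodular, so it contains an element
$\ell'$ of unit norm. Multiplying by an element of $D'$, we may assume that
$\|\ell'\|=-1$. Then $\Oct=D'\oplus D'\ell'$ is the Cayley--Dickson double of
$D'$, and an isomorphism $D'\to D$ extends to an automorphism of $\Oct$.
\end{proof}

\begin{prop}
\label{prop:local}
Let $R$ be a discrete valuation ring and $L$ a cubic \'etale $K$-algebra. Suppose
that $X\in\J\otimes L$ satisfies $X^{\#}=0$ and $N(\Tr X)\neq0$. Put $\ga=\ga(X)$
and $T=T(\ga)$. Then $N(\Tr X)\in d(\ga,T)$. If $N(\Tr X)$ generates $d(\ga,T)$,
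then $X$ lies in the $GE_6(R)$-orbit of $X(\ga,T)$.
\end{prop}

\begin{proof}
The map $\iota$ of Lemma \ref{lem:embedding} is injective, so $\ga$ is a lattice
of rank $3$. Since $T$ is the full multiplier ring, $T/\pi T$ acts faithfully on
$\ga/\pi\ga$. We modify $X$ by elements of $E_6(R)$ in the following steps.

(I) We make the entry $X_{11}$ sufficiently general.

(II) We compute $N(\Tr X)$ and prove the first assertion.

(III) We move $X$ into $\Her(D)\otimes L$.

(IV) We identify the resulting lattice in $L^2$.

\smallskip
(I) Call $\lambda\in\ga$ {\it general} if $T\lambda$ has an image of dimension at
least $2$ in $\ga/\pi\ga$. We first arrange that $X_{11}$ is general. This is
clear if one of the values (\ref{eq:lambda}) is general.

Otherwise $\ga/\pi\ga$ is spanned by common eigenvectors of $T/\pi T$. By
faithfulness, $T/\pi T\cong k^3$ and $\ga/\pi\ga$ is free of rank $1$ over it. So
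$\ga=\gamma T$ for some $\gamma\in L^{\times}$. The reduction of $\gamma^{-1}X$ is
a triple $(X_1,X_2,X_3)$ of non-zero elements of $\J\otimes k$ with adjoint $0$.
By (\ref{eq:lambda}) we can make $(X_1)_{11}\neq0$, and by (\ref{eq:action}) we
can then make $X_1$ a multiple of $E_1$. The maps $n_{12}(u)$ and $n_{13}(u')$ fix
$E_1$. Using them, we can also make $(X_2)_{11}\neq0$. Now the reduction of
$\gamma^{-1}X_{11}$ has two non-zero components, so $X_{11}$ is general.

The norm of (\ref{eq:lambda}) from $L$ to $K$ is a non-zero polynomial in
$(u,u')$, because the three components of $X$ over a splitting field are
non-zero. It therefore does not vanish on all of $\pi\Oct\times\pi\Oct$. For $u,u'$
in $\pi\Oct$ we have $\lambda(u,u')\equiv X_{11}\bmod\pi\ga$. So we may assume
that $\lambda=X_{11}$ is general and invertible in $L$.

\smallskip
(II) Put $\gb=\lambda^{-1}\ga\supset T$. Since $\lambda$ is general, $\gb/R$ is
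free and $T/R$ is not contained in $\pi(\gb/R)$. By the elementary divisor
theorem, there exist $\mu,\kappa\in L$ and $0\neq r\in R$ such that
\[
\gb=R\oplus R\mu\oplus R\kappa,\qquad T=R\oplus R\mu\oplus Rr\kappa .
\]
Note that $\mu^2,\mu\kappa\in\gb$. If $s\in R$ and $s\kappa^2\in\gb$, then
$s\kappa\gb\subset\gb$, so $s\kappa\in T$. Hence
\begin{equation}
\label{eq:kappa}
\{s\in R\mid s\kappa^2\in\gb\}=rR .
\end{equation}

We have $X=\lambda Z(\xi)$ with $\xi\in\Oct^2\otimes\gb$. By (\ref{eq:action}) we
may assume that $\xi=\mu\xi_1+\kappa\xi_2$ with $\xi_1,\xi_2\in\Oct^2$. Let
\[
q(y,z)=(\|y\|,\|z\|,y\ol z)\in\J_0=R\oplus R\oplus\Oct
\]
be the lower right block of $Z(y,z)$, and let $q(\ ,\ )$ be the polarization of
$q$. The element
\[
q(\xi)=\mu^2q(\xi_1)+\mu\kappa\,q(\xi_1,\xi_2)+\kappa^2q(\xi_2)
\]
has its coordinates in $\gb$. So (\ref{eq:kappa}) gives
\begin{equation}
\label{eq:divisible}
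q(\xi_2)\in r\J_0 .
\end{equation}

Let $B$ be the polar form of the quadratic form $Q(s,s',u)=ss'-\|u\|$ on $\J_0$,
and put $P(\eta,\eta')=B(q(\eta),q(\eta'))$. Since $Q\circ q=0$, we have
$B(q(\eta'),q(\eta'))=0$ and $B(q(\eta,\eta'),q(\eta'))=0$. Hence
$P(\eta+t\eta',\eta')=P(\eta,\eta')$. As $P$ is symmetric and quadratic in each
variable, a linear substitution of $\eta,\eta'$ multiplies $P$ by the square of
its determinant.

Let $\xi^{(1)},\xi^{(2)},\xi^{(3)}$ be the components of $\xi$ over a splitting
field of $L$. The proof of Lemma \ref{lem:embedding} shows that
\[
N(\Tr X)=N(\lambda)\,\langle Z(\xi^{(1)})\times Z(\xi^{(2)}),Z(\xi^{(3)})\rangle .
\]
Translating by $-\xi^{(3)}$ moves $Z(\xi^{(3)})$ to $E_1$. So the last factor is
$P(\xi^{(1)}-\xi^{(3)},\xi^{(2)}-\xi^{(3)})$. The two arguments are linear
combinations of $\xi_1,\xi_2$, and the square of the determinant of the
coefficients is $\disc(1,\mu,\kappa)$. Therefore
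\[
N(\Tr X)=N(\lambda)\,\disc(1,\mu,\kappa)\,P(\xi_1,\xi_2).
\]
On the other hand, $d(\ga,T)$ is generated by $rN(\lambda)\disc(1,\mu,\kappa)$. The
quotient
\[
\nu=B(q(\xi_1),r^{-1}q(\xi_2))
\]
belongs to $R$ by (\ref{eq:divisible}). This proves the first assertion.

\smallskip
(III) Suppose from now on that $\nu$ is a unit. Write $\xi_i=(y_i,z_i)$. The maps
$n_{23}(u)$ and $n_{32}(u)$ act on $\xi_1$ and $\xi_2$ simultaneously by
(\ref{eq:action}), and the conclusions of (II) remain valid after applying them.

We first make $\|y_1\|$ a unit. Suppose that it is not. We have
\[
\|y_1+uz_1\|=\|y_1\|+\tr(u(z_1\ol{y_1}))+\|u\|\|z_1\| .
\]
If $z_1\ol{y_1}\notin\pi\Oct$, this is a unit for some $u$ of norm $0$. Otherwise
$\|z_1\|$ is a unit, because $q(\xi_1)\notin\pi\J_0$, and we take $u=1$.

Applying $n_{32}(-z_1y_1^{-1})$, we may now assume that $z_1=0$. Then
$r\nu=\|y_1\|\|z_2\|$, so $\|z_2\|\in rR^{\times}$. By (\ref{eq:divisible}), the
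element $u=y_2\ol{z_2}/\|z_2\|$ belongs to $\Oct$, and $uz_2=y_2$. Applying
$n_{23}(-u)$, we may assume that $y_2=0$ as well. Thus $\xi=(\mu y_1,\kappa z_2)$.

For invertible $u\in\Oct$, the element $w(u)=n_{23}(u)n_{32}(-u^{-1})n_{23}(u)$ acts
by $(y,z)\mapsto(uz,-u^{-1}y)$. So $w(-1)w(y_1)$ acts by
$(y,z)\mapsto(y_1^{-1}y,y_1z)$. Applying it and then Lemma \ref{lem:quaternion},
we arrive at
\[
X=\lambda Z(\mu,\kappa z),\qquad z\in D,\quad\det z\in rR^{\times}.
\]

\smallskip
(IV) We have $Z(\mu,\kappa z)=w\,{}^t\ol w$, where $w$ is the column with entries
$1,\mu,\kappa z\in D\otimes L$. Multiplying $w$ on the right by an element of
$\GL(2)_L$ multiplies $w\,{}^t\ol w$ by its determinant.

Write $z=\gamma_1\diag(r_1,r_2)\gamma_2$ with $\gamma_1\in\GL(2)_R$,
$\gamma_2\in\SL(2)_R$, $r_1r_2=r$ and $r_1\mid r_2$. The rows of $w\gamma_2^{-1}$
form a basis of $I_1\oplus I_2$, where
\[
I_j=R+R\mu+Rr_j\kappa=T+r_j\gb .
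\]
These are $T$-modules, and $I_1I_2=\gb$ by Lemma \ref{lem:XII}.

We claim that $I_2=\gamma T$ for some $\gamma\in L^{\times}$. If $r_1$ is a unit,
then $I_2=T$. Otherwise $r_1,r_2\in\pi R$. The module $I_1I_2$ is spanned by
$r\kappa^2$ together with elements of $T+\pi\gb=R+R\mu+\pi R\kappa$. Since
$I_1I_2=\gb$, we must have
\[
r\kappa^2\in R+R\mu+\varepsilon\kappa\quad\text{with }\varepsilon\in R^{\times}.
\]
Put $\gamma=1+r_2\kappa\in I_2$. Then
$(r\kappa)\gamma\equiv\varepsilon r_2\kappa\bmod\pi I_2$. So the $T$-module
$\gamma T+\pi I_2$ contains $r_2\kappa$, hence $1$, hence $\mu$. The claim follows
from Nakayama's lemma.

Now $\gamma I_1=I_1I_2=\gb$. So the rows of
$w'=w\gamma_2^{-1}\diag(\lambda\gamma,\gamma^{-1})$ form a basis of $\ga\oplus T$,
and $X=w'\,{}^t\ol{w'}$. Thus $X=X(\ga,T)$ for this basis.
\end{proof}

\begin{cor}
\label{cor:field}
Let $K$ be any field and $L$ a cubic \'etale $K$-algebra. The elements
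$X\in\J\otimes L$ with $X^{\#}=0$ and $N(\Tr X)\neq0$ form a single
$GE_6(K)$-orbit.
\end{cor}

\begin{proof}
The element $Z(\mu,\kappa)$ of Section \ref{sec:stabilizer} has these properties,
since its trace is the Gram matrix of $1,\mu,\kappa$. Given two such elements,
extend scalars to $R=K[t]_{(t)}$. For both of them $\ga=T=L\otimes R$ and
$d(\ga,T)=R$. By Proposition \ref{prop:local} they are conjugate under $GE_6(R)$.
Now put $t=0$.
\end{proof}

The next proposition applies to all orbits, tight or not. Its proof is the
usual strong approximation argument for quasi-split groups (see \cite{Harder}).

\begin{prop}
\label{prop:global}
Suppose that $R$ is not a field. Let $(S,X)$ and $(S,X')$ be balanced pairs. If
for every maximal ideal $\gp$ there exists $g_{\gp}\in GE_6(R_{\gp})$ with
$g_{\gp}X=X'$, then $gX=X'$ for some $g\in GE_6(R)$.
\end{prop}

\begin{proof}
Here $R_{\gp}\subset K$ is the localization. All $g_{\gp}$ have the multiplier
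$N(\Tr X')/N(\Tr X)\in R^{\times}$. By (\ref{eq:GL6}) we may assume that it is $1$.
Let $g_0\in E_6(K)$ be one of the $g_{\gp}$. Outside a finite set $\Sigma$ of primes
we have $g_0\in E_6(R_{\gp})$, and there we take $g_{\gp}=g_0$.

By Corollary \ref{cor:field}, Proposition \ref{prop:stabilizer} applies to the
stabilizer $H$ of $X$ in $E_6$ over $K$. So there are a morphism $\Phi:\Aff^n\to H$
with $\Phi(0)=1$ and points $t_{\gp}\in K^n$ such that
$g_{\gp}=g_0\Phi(t_{\gp})$ for $\gp\in\Sigma$. Enlarge $\Sigma$ so that the matrix
entries of $\Phi$ have integral coefficients outside $\Sigma$, and put $t_{\gp}=0$
at the new primes.

Choose $t\in K^n$ which is integral outside $\Sigma$ and $\gp$-adically close to
$t_{\gp}$ for each $\gp\in\Sigma$. Then $g=g_0\Phi(t)$ has determinant $1$ and is
integral at every prime. So $g\in E_6(R)$, and $gX=X'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
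If $R$ is a field, then $\ga_x=S_x$, and the theorem follows from Theorem
\ref{thm:pairs} and Corollary \ref{cor:field}. So we assume that $R$ is not a
field.

(1) We may assume that $R$ is a discrete valuation ring. Put $S=S_x$, $\ga=\ga_x$,
$T=T(\ga)$ and $\Delta=\Delta(F_x)$. Choose bases of $\ga$ and $T$, and let $d$ be
the corresponding generator of $d(\ga,T)$. By (\ref{eq:d}), the element
$\nu=\Delta/d$ generates $\gd_x$. By Propositions \ref{prop:lifting} and
\ref{prop:local}, $\nu\in R$.

Let $\ga^{\vee}$ be the dual lattice of $\ga$ for the trace form. It is a
$T$-module, and it contains $S^{\vee}$. For $e\in\ga^{\vee}$, multiplication by $e$
maps $T$ to $\ga^{\vee}$. With respect to the basis of $T$ and the dual basis of
$\ga^{\vee}$, it has an integral matrix $A_e$ with determinant $dN(e)$. So by Lemma
\ref{lem:dual},
\[
F_x(v)=\nu\det(v_1A_{e_1}+v_2A_{e_2}),
\]
and $\nu$ divides $F_x$. The adjugate of $A_e$ is the matrix of multiplication by
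$de^{\#}$. Hence $de^{\#}\ga^{\vee}\subset T$. By Lemma \ref{lem:dual} again,
$\omega,\theta\in\nu T$. Therefore $S\subset T$, and $\ga$ is an ideal of $S$.

(2) By Theorem \ref{thm:pairs}, the isomorphism class of $(S_x,\ga_x)$ depends only
on the orbit of $x$. Let $(S,X)$ and $(S,X')$ be balanced pairs with
$\ga(X)=\ga(X')=\ga$ and $[T(\ga):S]=[S:\ga]$. By (\ref{eq:d}), both $N(\Tr X)$ and
$N(\Tr X')$ generate $d(\ga,T(\ga))$. By Proposition \ref{prop:local}, $X$ and $X'$
are conjugate over each $R_{\gp}$. By Proposition \ref{prop:global}, they are
conjugate over $R$. This proves injectivity.

For surjectivity, let $I,I'\subset S_K$ be lattices such that
\begin{equation}
\label{eq:balanced}
II'\subset S,\qquad[S:I][S:I']=R .
\end{equation}
Since $S$ is free, the Steinitz class of $I\oplus I'$ is trivial, so $I\oplus I'$ is
free. By Lemma \ref{lem:XII} and (\ref{eq:d}), $(S,X(I,I'))$ is a balanced pair with
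$\ga(X(I,I'))=II'$. For a given pair $(S,\ga)$, take $I=\ga$ and $I'=T(\ga)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:split}]
Part (1) is the case $\ga=S$ of Theorem \ref{thm:split}(2).

Suppose that $S$ is Gorenstein. Then $F_x$ is primitive, so every orbit is tight
by Theorem \ref{thm:split}(1). The $S$-module $S^{\vee}$ is invertible. So the
conductor of an overorder $T$ is
\[
\mathfrak f=\{s\in S\mid sT\subset S\}=(S^{\vee})^{-1}T^{\vee}.
\]
Hence $T(\mathfrak f)=T$ and $[S:\mathfrak f]=[S^{\vee}:T^{\vee}]=[T:S]$. Any ideal
$\ga$ with $T(\ga)=T$ is contained in $\mathfrak f$. If also $[S:\ga]=[T:S]$, then
$\ga=\mathfrak f$. So the ideals in Theorem \ref{thm:split}(2) are exactly the
conductors of the overorders, and each determines its overorder.

Suppose that $S$ is not Gorenstein. Then some maximal ideal $\gp$ divides its cubic
form. By (\ref{eq:table}), $T=R+\gp^{-1}\omega+\gp^{-1}\theta$ is an order with
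$[T:S]=\gp^2$. The lattices $I=T$ and $I'=\gp+\gp\omega+R\theta$ satisfy
(\ref{eq:balanced}), and $II'=\gp T$ has index $\gp$ in $S$. So the corresponding
orbit has defect $\gp$. This proves (2).

A maximal order is Gorenstein and has no proper overorder, so it has one orbit. A
non-maximal Gorenstein order has at least two orbits by (2). An order which is not
Gorenstein has the tight orbit of (1) and an orbit which is not tight. This
proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonclassical}]
Let $\Lg\subset\mathrm{End}(\J_K)$ be the Lie algebra of $E_6$. For $x\in\Vnd_K$,
let $\Lh(x)\subset\Lg$ be the annihilator of $x_1$ and $x_2$. It is the Lie algebra
of the stabilizer of $X_x$. By Corollary \ref{cor:field}, this stabilizer is
conjugate to a group $H$ as in Section \ref{sec:stabilizer}.

We use the basis of $\J$ formed by $E_1,E_2,E_3$ and the matrix units of $D$ and
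$D\ell$ in the off-diagonal entries. The diagonal matrices $g,\gamma$ of determinant
$1$ in (\ref{eq:GL6}) give a split maximal torus of $E_6$, which is diagonal in this
basis. Let $\tau$ be a regular cocharacter of this torus. For $t\in\Lg$ write
$t=t_++t_-$, where $t_+$ (resp.\ $t_-$) is the part of non-negative (resp.\
negative) weight under $\Ad\,\tau$. Each matrix entry of $t$ goes to one of the two
parts. The condition $t_-=0$ defines a Borel subalgebra, and matrices of negative
weight are strictly triangular for a suitable ordering of the basis.

Take $x\in\Vnd_K$ with $S_x\cong L$. The group $E_6(K)$ is Zariski dense in $E_6$. So
by Proposition \ref{prop:borel} we may translate $x$ so that $t\mapsto t_-$ is
injective on $\Lh(x)$. Fix a maximal ideal $\gp$ and an element $\pi\in R$ of
valuation $1$ at $\gp$. Let $\ord$ denote the least $\gp$-adic valuation of the
entries of a matrix. On $\Lh(x)$, the part $t_+$ is a linear function of $t_-$. So
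there is a constant $C$ such that $\ord(t_+)\geq\ord(t_-)-C$ for all $t\in\Lh(x)$.

Choose a positive integer $n>C$, and let $x'\in V_R$ be a non-zero scalar multiple of
$\tau(\pi^n)x$. Conjugation by $\tau(\pi^n)$ does not decrease $\ord(t_+)$, and it
decreases $\ord(t_-)$ by at least $n$. Hence $\ord(t_+)>\ord(t_-)$ for all non-zero
$t\in\Lh(x')$. It follows that every element of $\Lh(x')$ which preserves $\J$ is
nilpotent modulo $\gp$.

Suppose that the orbit of $x'$ meets $\Her(D)\oplus\Her(D)$. This subspace is stable
under $\GL(2)$, so it contains $gx'$ for some $g\in GE_6(R)$. By (\ref{eq:GL6}), the
endomorphism $t_0:(Y,b)\mapsto(0,\diag(1,-1)b)$ belongs to $\Lg$. It preserves $\J$,
kills $\Her(D)$ and is not nilpotent modulo $\gp$. Then $g^{-1}t_0g\in\Lh(x')$
preserves $\J$ and is not nilpotent modulo $\gp$, which is a contradiction.
\end{proof}

\end{document}
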